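\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pstar}{\mathcal{P}^*}

\begin{document}

\title{Consensus Algorithms without the Decomposition-Separation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bolouki and Malham\'e that a chain of stochastic matrices in Class $\Pstar$ is class-ergodic exactly when each of its islands has the infinite jet-flow property. The islands are also identified with the ergodic classes and, after a finite time, with the jets of the jet decomposition. The original proof rests on Sonin's Decomposition-Separation Theorem. That theorem is replaced here by two elementary identities for the weighted excess of the states over a fixed level, and no outside result on Markov chains or martingales is used. The same argument proves the continuous time counterpart.
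\end{abstract}

\section{Introduction}

In a linear consensus algorithm, each agent repeatedly replaces its state by a weighted average of the states of all agents. Constant weights were studied in \cite{DeGroot} and time-varying weights in \cite{CS}. Touri and Nedi\'c \cite{TNapprox,TNback,TNprod} related convergence to the interactions accumulated over all time, and singled out a large family of chains, Class $\Pstar$, which contains all doubly stochastic ones. For this class, Bolouki and Malham\'e \cite{BM} found a necessary and sufficient condition for convergence.

The model is as follows. The agents form the set $\cV=\{1,\ldots,N\}$, and a \textit{chain} is a sequence $\{A(t)\}_{t\geq 0}$ of $N\times N$ row-stochastic matrices with entries $a_{ij}(t)$. A \textit{trajectory} is a solution of
\begin{equation}
  x(t+1)=A(t)x(t), \quad \forall t\geq s,
  \label{model}
\end{equation}
with arbitrary initial time $s\geq 0$ and initial state $x(s)\in\mathbb{R}^N$. The chain is \textit{class-ergodic} if every trajectory converges, or equivalently, if $A(t)\cdots A(s)$ converges as $t\to\infty$ for every $s$. Agents $i$ and $j$ lie in the same \textit{ergodic class} if $x_i(t)-x_j(t)\to 0$ on every trajectory. A class-ergodic chain with one ergodic class is \textit{ergodic}.

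The criterion of \cite[Theorem 4]{BM} says that a chain in Class $\Pstar$ is class-ergodic if and only if it has the infinite jet-flow property over each of its islands. (These terms are defined below. Numbering and comparisons refer to the arXiv version of \cite{BM}.) The proof in \cite{BM} starts from the Decomposition-Separation (D-S) Theorem, a structure theorem for arbitrary finite inhomogeneous Markov chains which was built up by Kolmogorov, Blackwell, Cohn and Sonin; see \cite{Sonin08}.

We prove the full statement directly. The main point, Lemma \ref{level}, is that on any trajectory, and for all but at most $N$ levels $c$, the agents above $c$ have finite total interaction with the other agents. The infinite jet-flow property then forces each island to settle on one side of each such level, and this is convergence.

Throughout, a prime denotes transposition, $u^+=\max\{u,0\}$, and $\|\cdot\|$ is the maximum norm. Since $\|A(t)v\|\leq\|v\|$ for every $v$, trajectories are bounded. A set $S\subseteq\cV$ has complement $\bar S$ and indicator vector $\one_S$, with entries $\one_S(i)$. ``Eventually'' means for all sufficiently large $t$.

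Section \ref{sec-jets} contains two lemmas valid for every chain. Section \ref{sec-level} proves the lemma that takes the place of the D-S Theorem, and Section \ref{sec-main} deduces the main theorem. Earlier work and the origin of each idea are discussed in Section \ref{sec-previous}. Continuous time is treated in Section \ref{sec-cont}, and Section \ref{sec-conclusion} concludes.

\section{The Infinite Jet-Flow Property}
\label{sec-jets}

We first recall the terminology of \cite{BM}.

\begin{definition}
A \textit{jet} in $S\subseteq\cV$ is a sequence $J=\{J(t)\}_{t\geq 0}$ of subsets of $S$. It is \textit{proper} in $S$ if $\emptyset\neq J(t)\neq S$ for all $t$. If $J(t)$ is eventually constant, its final value is the \textit{jet-limit} of $J$. Set operations on jets act at each time, and a set is identified with the corresponding constant jet.
\end{definition}

\begin{definition}
The \textit{interaction} at time $t$ between disjoint jets $J$ and $K$ is
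\begin{equation}
  U_t(J,K)=\sum_{i\in J(t+1)}\sum_{j\in K(t)}a_{ij}(t)+\sum_{i\in K(t+1)}\sum_{j\in J(t)}a_{ij}(t),
  \label{U}
\end{equation}
and $U(J,K)=\sum_{t\geq 0}U_t(J,K)$. The \textit{infinite jet-flow property} holds over $S$ if $U(J,S\setminus J)=\infty$ for every proper jet $J$ in $S$.
\end{definition}

\begin{definition}
The \textit{infinite flow graph} joins distinct agents $i,j$ when $\sum_t(a_{ij}(t)+a_{ji}(t))=\infty$. The vertex sets of its connected components are the \textit{islands}.
\end{definition}

We abbreviate
\begin{equation}
  U_t(J)=U_t(J,\bar J)=\sum_{i,j}a_{ij}(t)\,\big|\one_{J(t+1)}(i)-\one_{J(t)}(j)\big|,
  \label{cut}
\end{equation}
and call $J$ \textit{separated} if $U(J)=\sum_tU_t(J)$ is finite. The definitions give three facts.
\begin{itemize}
\item[(a)] Separated jets remain separated under complementation, under changes of finitely many terms, and under intersection, since $U_t(J\cap K)\leq U_t(J)+U_t(K)$.
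\item[(b)] A constant jet $S$ is separated if and only if no edge of the infinite flow graph leaves $S$. Thus islands are separated, and the jet-limit of a separated jet, if it exists, is a union of islands.
\item[(c)] For a jet $J$ in an island $I$, we have $U(J,I\setminus J)\leq U(J)\leq U(J,I\setminus J)+U(I)$. Thus the infinite jet-flow property over $I$ says that no proper jet in $I$ is separated.
\end{itemize}

\begin{lemma}
\label{limit}
The infinite jet-flow property holds over every island if and only if every separated jet has a jet-limit.
\end{lemma}

\begin{IEEEproof}
A jet-limit of a proper jet in an island cannot be a union of islands, so the ``if'' part follows from (b) and (c).

For the converse, note that a separated jet $K$ is eventually empty or eventually non-empty. Indeed, if $K(t)=\emptyset\neq K(t+1)$, then $U_t(K)$ includes a whole row of $A(t)$ and is at least $1$, which happens only finitely often. Let $J$ be separated, let $I$ be an island, and apply this to the separated jets $I\cap J$ and $I\cap\bar J$. If both were eventually non-empty, changing finitely many terms of $I\cap J$ would give a separated proper jet in $I$, contrary to (c). So one of them is eventually empty. Hence $I\cap J(t)$ is eventually constant for each island $I$, and so is $J(t)$.
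\end{IEEEproof}

\begin{lemma}
\label{track}
For every separated jet $J$, there is a trajectory with $\|x(t)-\one_{J(t)}\|\leq 1/3$ eventually.
\end{lemma}

\begin{IEEEproof}
The rows of $A(t)$ sum to $1$, so (\ref{cut}) gives
\begin{equation}
  \|\one_{J(t+1)}-A(t)\one_{J(t)}\|\leq U_t(J).
  \label{defect}
\end{equation}
Every trajectory therefore satisfies $\|x(t+1)-\one_{J(t+1)}\|\leq\|x(t)-\one_{J(t)}\|+U_t(J)$. Choose $s$ with $\sum_{t\geq s}U_t(J)\leq 1/3$, and start at $x(s)=\one_{J(s)}$.
\end{IEEEproof}

\section{A Replacement for the D-S Theorem}
\label{sec-level}

\begin{definition}
A chain is in \textit{Class $\Pstar$} \cite{TNprod} if there are probability vectors $\pi(t)$ and a constant $p^*>0$ such that
\begin{equation}
  \pi'(t+1)A(t)=\pi'(t), \quad \pi_i(t)\geq p^*, \quad \forall i\in\cV,\ \forall t\geq 0.
  \label{pstar}
\end{equation}
\end{definition}

The equality in (\ref{pstar}) says that $\{\pi(t)\}$ is an absolute probability sequence in the sense of Kolmogorov \cite{Kolmogorov}. For a chain in Class $\Pstar$, we fix a sequence satisfying (\ref{pstar}).

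Given a trajectory and $c\in\mathbb{R}$, define the \textit{level jet} $J_c(t)=\{i : x_i(t)>c\}$, taken to be empty before the initial time. Being bounded, the trajectory converges to some $z\in\mathbb{R}^N$ along a sequence of times $t_n\to\infty$.

\begin{lemma}
\label{level}
If the chain is in Class $\Pstar$, then $J_c$ is separated for every $c\notin\{z_1,\ldots,z_N\}$.
\end{lemma}

\begin{IEEEproof}
For every real $c$, put
\begin{equation}
  W_c(t)=\sum_i\pi_i(t)\,(x_i(t)-c)^+, \qquad d_c(t)=\min_i|x_i(t)-c|.
\end{equation}

\textit{Step 1: Interaction across a level decreases $W_c$.} Write $\chi(t)=\one_{J_c(t)}$, so that $(x_i(t)-c)^+=\chi_i(t)(x_i(t)-c)$. Substitute $\pi_j(t)=\sum_i\pi_i(t+1)a_{ij}(t)$ in $W_c(t)$, and $x_i(t+1)-c=\sum_ja_{ij}(t)(x_j(t)-c)$ in $W_c(t+1)$. This gives
\begin{equation}
  W_c(t)-W_c(t+1)=\sum_{i,j}\pi_i(t+1)a_{ij}(t)\,\big(\chi_j(t)-\chi_i(t+1)\big)\big(x_j(t)-c\big).
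  \label{identity}
\end{equation}
The last two factors are both non-negative if $x_j(t)>c$, and both non-positive otherwise. They can thus be replaced by their absolute values, and (\ref{cut}) yields
\begin{equation}
  W_c(t)-W_c(t+1)\geq p^*\,d_c(t)\,U_t(J_c)\geq 0.
  \label{decrease}
\end{equation}
In particular, the non-negative sequence $W_c(t)$ converges for every real $c$.

\textit{Step 2: The states stay away from the level.} Now let $h=\min_i|z_i-c|>0$. Since $(u+h)^+-2u^++(u-h)^+=(h-|u|)^+$ for all real $u$,
\begin{equation}
  W_{c-h}(t)-2W_c(t)+W_{c+h}(t)=\sum_i\pi_i(t)\,\big(h-|x_i(t)-c|\big)^+.
  \label{tent}
\end{equation}
The left side converges by Step 1, and the right side tends to $0$ along the times $t_n$. Hence both tend to $0$ as $t\to\infty$. The right side is at least $p^*(h-d_c(t))$, so there is $T$ such that $d_c(t)\geq h/2$ for all $t\geq T$.

Summing (\ref{decrease}) now gives $\sum_{t\geq T}U_t(J_c)\leq 2W_c(T)/(p^*h)<\infty$.
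\end{IEEEproof}

\section{Convergence in Class $\Pstar$}
\label{sec-main}

The last assertion of the main theorem concerns the decompositions described by the D-S Theorem. We need only their defining properties, and we do not assume that one exists. As in \cite{BM}, they are taken with respect to the sequence in (\ref{pstar}). The \textit{mass} of a jet $J$ at time $t$ is $\pi'(t)\one_{J(t)}$. The \textit{flow} $V(J,K)$ is defined like $U(J,K)$, with $\pi_i(t+1)a_{ij}(t)$ in place of $a_{ij}(t)$ in (\ref{U}). Thus $p^*U\leq V\leq U$.

\begin{definition}
A \textit{jet decomposition} is a tuple of jets $(J^0,J^1,\ldots,J^m)$ which partition $\cV$ at each time, empty parts being allowed, such that:
\begin{itemize}
\item[(i)] The mass of $J^0$ tends to $0$. For each $k\geq 1$, the mass of $J^k$ has a positive limit, and for every trajectory there is a number $x_k^*$ with $\max_{i\in J^k(t)}|x_i(t)-x_k^*|\to 0$.
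\item[(ii)] $V(J^k,J^l)<\infty$ whenever $0\leq k<l\leq m$.
\end{itemize}
\end{definition}

\begin{theorem}[Bolouki and Malham\'e]
\label{main}
For a chain in Class $\Pstar$, class-ergodicity is equivalent to the infinite jet-flow property over every island. When these conditions hold, the ergodic classes are the islands, and a jet decomposition exists. Moreover, in every jet decomposition, from some finite time on, $J^0(t)$ is empty and $J^1(t),\ldots,J^m(t)$ are constant and are exactly the islands.
\end{theorem}

\begin{IEEEproof}
\textit{Necessity.} Let the chain be class-ergodic and let $J$ be separated. The trajectory of Lemma \ref{track} converges, so eventually
\begin{equation}
  \|\one_{J(t+1)}-\one_{J(t)}\|\leq 2/3+\|x(t+1)-x(t)\|<1.
\end{equation}
Thus $J$ has a jet-limit, and Lemma \ref{limit} applies.

\textit{Sufficiency.} Assume the infinite jet-flow property over every island. Take a trajectory and two agents $i,j$ of one island, with $i=j$ allowed. Suppose that $\liminf x_i(t)<\limsup x_j(t)$. By Lemma \ref{level}, $J_c$ is separated for some $c$ strictly between these numbers. By Lemma \ref{limit}, $J_c$ has a jet-limit. This limit contains $j$ but not $i$, which contradicts (b). Hence $\limsup x_j(t)\leq\liminf x_i(t)$ for all $i,j$ in the island, so its states converge to a common limit.

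For the rest of the proof, assume that the two equivalent conditions hold.

\textit{Ergodic classes.} We have just seen that each island lies in one ergodic class. If $I$ is an island, $i\in I$ and $j\notin I$, then Lemma \ref{track} applied to the constant jet $I$ gives a trajectory with $x_i(t)-x_j(t)\geq 1/3$ eventually. So the ergodic classes are the islands.

\textit{Jet decompositions.} By (\ref{pstar}) and (\ref{defect}), the mass of an island $I$ changes in one step by $|\pi'(t+1)(\one_I-A(t)\one_I)|\leq U_t(I)$. It therefore converges, to a limit of at least $p^*$. The states in $I$ have a common limit and $V\leq U$, so the islands, together with $J^0=\emptyset$, form a jet decomposition.

In any jet decomposition, $U(J^k)\leq\sum_{l\neq k}V(J^k,J^l)/p^*<\infty$ by (ii). By Lemma \ref{limit} and (b), each $J^k$ is eventually a fixed union of islands. For $k=0$, this union is empty, since otherwise its mass would be at least $p^*$. For $k\geq 1$, (i) shows that it is non-empty and lies in one ergodic class, so it is a single island. Since the jets partition $\cV$, each island occurs exactly once.
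\end{IEEEproof}

The infinite jet-flow property over $\cV$ forces $\cV$ to be a single island, by (b). Theorem \ref{main} therefore also shows that a chain in Class $\Pstar$ is ergodic exactly when it has this property over $\cV$ \cite[Corollary 2]{BM}. The necessity argument did not use (\ref{pstar}), so it proves \cite[Theorem 1]{BM} for arbitrary chains as well.

\section{Relationship to Previous Work}
\label{sec-previous}

\subsection{Earlier Proofs}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{BM}. For sufficiency, it obtains from the D-S Theorem a partition into jets with finite mutual flow and a limiting state on each jet. It then shows in three steps, the last an induction over the ordered limiting states, that each island ends up inside one jet. For necessity and for the ergodic classes, it uses two lemmas of \cite{TNapprox}.

Here Lemma \ref{level} replaces the D-S Theorem. It treats one trajectory and one level at a time, so no partition common to all trajectories has to be constructed. Lemma \ref{limit} keeps from the first step of \cite{BM} the idea of intersecting a jet with an island, and replaces the other two steps by the remark that a row sums to $1$. Lemma \ref{track} replaces both lemmas of \cite{TNapprox}. It is the $\ell_1$-approximation idea of that paper, applied to one sequence of vectors instead of a chain.

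Touri and Nedi\'c proved special cases without the D-S Theorem: the ergodicity criterion for doubly stochastic chains, through the Birkhoff--von Neumann decomposition \cite{TNback}, and class-ergodicity of weakly aperiodic chains in Class $\Pstar$, through a quadratic Lyapunov function \cite{TNprod}. The later paper \cite{PFT} addresses a complementary question, that of which strongly aperiodic chains belong to Class $\Pstar$.

\subsection{Convex Lyapunov Functions and Barriers}

The ingredients of Lemma \ref{level} are classical. That $\sum_i\pi_i(t)g(x_i(t))$ is non-increasing for every convex $g$ is shown in \cite{TNprod}, and $W_c$ is the case $g(u)=(u-c)^+$. Identity (\ref{identity}) is the expected value of the discrete Tanaka formula for a reversed martingale, and is closely related to Doob's upcrossing inequality \cite{Doob}. Identity (\ref{tent}) is the usual way of recovering a distribution from its integrated tail.

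Cutting at levels of a martingale also underlies the D-S Theorem itself \cite{Blackwell,Sonin87}. Sonin \cite{Sonin87} proved that a bounded martingale with a bounded number of values at each time admits \textit{barriers}: deterministic, time-varying levels whose expected number of crossings is finite. Gordon and Sonin \cite{GS} showed that constant barriers need not exist. The simplification offered here comes from using the bound $\pi_i(t)\geq p^*$ at the outset. By (\ref{tent}), it keeps the states away from all but finitely many constant levels, and the interaction across those levels then telescopes. We make no claim about the D-S Theorem for general chains.

\section{The Continuous Time Case}
\label{sec-cont}

Consider $\dot x=A(t)x$, where $A(t)$ is locally integrable, with zero row sums and non-negative off-diagonal entries. Its transition matrices $\Phi(t,s)$, $t\geq s$, are stochastic. Class $\Pstar$ now requires probability vectors with $\pi'(t)\Phi(t,s)=\pi'(s)$ and $\pi_i(t)\geq p^*>0$. Islands are defined with an integral in place of the sum. The following result is stated in \cite[Theorem 6]{BM}.

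\begin{theorem}
For a continuous time chain in Class $\Pstar$, every trajectory converges, and the ergodic classes are the islands.
\end{theorem}

\begin{IEEEproof}
Fix a trajectory and a limit point $z$ of it. Step 1 of Lemma \ref{level}, applied between any two times $s\leq t$ with the matrix $\Phi(t,s)$, shows that $W_c$ is non-increasing for every real $c$. For $c\notin\{z_1,\ldots,z_N\}$, Step 2 then gives $d_c(t)\geq h/2$ on some interval $[T,\infty)$. By continuity, $J_c(t)$ equals a fixed set $S$ on this interval. Both $x$ and $\pi$ are locally absolutely continuous, and $\dot\pi'=-\pi'A$. So, almost everywhere on $[T,\infty)$,
\begin{equation}
  -\dot W_c=\sum_{i\neq j}\pi_ia_{ij}\big(\one_S(j)-\one_S(i)\big)(x_j-c)
  \geq\frac{p^*h}{2}\sum_{i\neq j}a_{ij}\big|\one_S(j)-\one_S(i)\big|.
\end{equation}
Since $W_c\geq 0$, the last sum is integrable, and $S$ is a union of islands. As in the sufficiency part of Theorem \ref{main}, the states of each island converge to a common limit.

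For an island $I$, the function $\|A(r)\one_I\|$ is integrable on $[0,\infty)$, because the row sums vanish. Also $\Phi(t,s)\one_I-\one_I=\int_s^t\Phi(t,r)A(r)\one_I\,dr$. For large $s$, the trajectory $\Phi(t,s)\one_I$ thus stays within $1/3$ of $\one_I$, so distinct islands lie in distinct ergodic classes.
\end{IEEEproof}

\section{Conclusion}
\label{sec-conclusion}

The criterion of Bolouki and Malham\'e follows from a correspondence between trajectories and separated jets. For any chain, the indicator of a separated jet stays close to a trajectory. In Class $\Pstar$, all but at most $N$ levels of a trajectory define separated jets. In that class, therefore, all trajectories converge exactly when all separated jets become constant, and the latter is the infinite jet-flow property over the islands.

\end{document}
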